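\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hL}{\widehat{\Lambda}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
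\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Difference modules over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Shalit classified the $(p,q)$-difference modules over the maximal unramified extension of a field of elliptic functions, for relatively prime integers $p,q\ge2$. We replace the elliptic curve by any complex abelian variety, and $\langle p,q\rangle$ by any infinite, finitely generated, commutative group $\Gamma$ of isogenies. We prove that a structure theorem of the same kind holds if and only if every joint eigencharacter of $\Gamma$ on the tangent space takes two multiplicatively independent values. No element of $\Gamma$ has to be expanding or semisimple, and $\Gamma$ may consist of automorphisms. Under this condition the $\Gamma$-difference modules form a tensor category equivalent to an explicit category of linear algebra data.

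Besides zeta functions, the classification involves the theta functions of the N\'eron--Severi classes with finite $\Gamma$-orbit. These occur already for elliptic curves with complex multiplication. The proof combines an adelic periodicity theorem with a study of Hermitian--Einstein metrics. As an application we obtain an abelian analogue of the conjecture of Loxton and van der Poorten.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Difference modules}

Let a group $\Gamma$ act on a field $K$. A \emph{$\Gamma$-difference module}, or \emph{$\Gamma$-module} for short, is a finite dimensional $K$-vector space $M$ with a semilinear action $\gamma\mapsto\Phi_\gamma$ of $\Gamma$. In a basis we write
\[
\Phi_\gamma y=A_\gamma^{-1}\gamma(y),\qquad A_\gamma\in GL_r(K),\qquad A_{\gamma\delta}=\gamma(A_\delta)A_\gamma .
\]
A change of basis replaces $A_\gamma$ by its gauge transform $\gamma(C)^{-1}A_\gamma C$. Thus a $\Gamma$-module is a consistent system of difference equations $\gamma(y)=A_\gamma y$, taken up to gauge equivalence.

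\subsubsection{Rational and elliptic $(p,q)$-difference modules}

Over fields of rational functions, consistent systems for two independent dilations, or two independent Mahler operators, reduce to systems with constant coefficients. This was proved by Sch\"afke and Singer \cite{Sch-Si}, following work of B\'ezivin and Boutabaa \cite{Bez-Bou} and of Adamczewski and Bell \cite{Ad-Be}; see also \cite{dS-Gu}. De Shalit found an elliptic counterpart, first in rank one \cite{dS1} and then in general.

\begin{thm}[de Shalit \cite{dS2}]\label{thm:dS}
Let $K$ be the field of functions that are elliptic for some sublattice $\Lambda$ of a fixed lattice in $\C$. Let $p,q\ge2$ be relatively prime integers, acting by $f(z)\mapsto f(z/p)$ and $f(z)\mapsto f(z/q)$. Then every $\langle p,q\rangle$-module has a basis in which
\[
A_p(z)=U(z/p)T_pU(z)^{-1},\qquad A_q(z)=U(z/q)T_qU(z)^{-1}.
\]
Here $T_p,T_q$ are commuting constant matrices and $U(z)=\exp(\zeta(pqz,\Lambda)N)$, where $N$ is a nilpotent matrix in Jordan form and $\zeta(z,\Lambda)$ is the Weierstrass zeta function.
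\end{thm}

The Jordan blocks of $N$ correspond to Atiyah's vector bundles \cite{At}. In \cite{dS2} it is left open whether multiplicative independence of $p$ and $q$ suffices, and complex multiplications and abelian varieties are mentioned as possible extensions. The sequel \cite{dS3} retains the coprimality assumption, and \cite{dS-H-R} treats one integer multiplier together with a derivation. In this paper we find the exact range of the phenomenon for commuting isogenies in every dimension.

\subsection{Abelian difference modules and the main result}

\subsubsection{The set-up}

Let $V$ be a complex vector space of dimension $n\ge1$, and $\Lambda_0\subset V$ a lattice such that $V/\Lambda_0$ is an abelian variety. Put $V_\Q=\Q\Lambda_0$. All lattices $\Lambda\subset V$ will be commensurable with $\Lambda_0$. Let $K_\Lambda$ be the function field of $X_\Lambda=V/\Lambda$, and let
\[
K=\bigcup_\Lambda K_\Lambda ,
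\]
a subfield of the field $\mathcal M$ of meromorphic functions on $V$.

By an \emph{isogeny} we mean a $\gamma\in GL(V)$ with $\gamma V_\Q=V_\Q$, that is, a unit of $\End(X_{\Lambda_0})\otimes\Q$. It acts on $K$ by $\gamma f(z)=f(\gamma^{-1}z)$. Throughout, $\Gamma$ is a finitely generated commutative group of isogenies. We decompose $V=\bigoplus_\chi V_\chi$ into non-zero joint generalized eigenspaces, and call the characters $\chi:\Gamma\to\C^\times$ that occur the \emph{multipliers} of $\Gamma$.

\begin{defn}
The group $\Gamma$ is \emph{independent} if $\chi(\Gamma)$ has rank at least $2$ for every multiplier $\chi$.
\end{defn}

For $\Gamma=\langle\sigma,\tau\rangle$ this says that every pair $(p,q)$ of joint eigenvalues of $\sigma$ and $\tau$ is multiplicatively independent. The property passes to subgroups of finite index.

\subsubsection{Theta functions, and three examples}

Let $\NS$ be the $\Q$-vector space of Hermitian forms $H$ on $V$, linear in the first variable, such that $\im H$ is rational on $V_\Q$. Isogenies act on it by $\gamma H(v,w)=H(\gamma^{-1}v,\gamma^{-1}w)$. Put
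\[
a_H(\lambda,z)=\exp\bigl(\pi H(z,\lambda)+\tfrac{\pi}{2}H(\lambda,\lambda)\bigr).
\]
For small $\Lambda$ this factor of automorphy defines a line bundle $\cL_H$ on $X_\Lambda$. Let $\Theta_H$ be the set of $f\in\mathcal M$ such that $f(z+\lambda)=a_H(\lambda,z)f(z)$ for all $\lambda$ in some lattice. It is one dimensional over $K$, and $\gamma\Theta_H=\Theta_{\gamma H}$. We fix generators $\theta_H\in\Theta_H$, with $\theta_0=1$.

Let $\overline V$ be the complex conjugate space of $V$. We also fix a meromorphic map $\zeta$ from $V$ to $\overline V$ with $\zeta(z+\lambda)=\zeta(z)+\bar\lambda$ for all $\lambda$ in some lattice. One may take $\zeta=\pi^{-1}d\log\theta_H$ for a positive definite $H$, using $H$ to identify $V^*$ with $\overline V$.

The following groups are independent, although none contains an expanding element.

(a) Let $\Lambda_0=\Z[i]$, $p=(3+4i)/5$ and $q=(5+12i)/13$. The group $\langle p,q\rangle$ fixes $H=z\bar w$, and $\Theta_H$ is generated by the Weierstrass function $\sigma(z)$. Hence $\sigma(z/p)/\sigma(z)$ and $\sigma(z/q)/\sigma(z)$ are a consistent pair of elliptic functions. By Theorem \ref{thm:main} below, this pair is not gauge equivalent to a constant one.

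(b) On the square of any elliptic curve, take the group generated by $\mathrm{diag}(2,\frac12)$ and $\mathrm{diag}(3,\frac13)$. It fixes the class of the Poincar\'e bundle.

(c) On the cube of any elliptic curve, take the unit group of a totally real cubic field, embedded in $GL_3(\Z)$. It acts by automorphisms.

\subsubsection{Standard modules}

A \emph{linear datum} $(W,\rho,N)$ consists of
\begin{itemize}
\item a finite dimensional graded $\C$-vector space $W=\bigoplus_{H\in\NS}W_H$;
\item a representation $\rho:\Gamma\to GL(W)$ with $\rho(\gamma)W_H=W_{\gamma H}$;
\item a linear map $N:\overline V\to\End(W)$ whose values are nilpotent, commute with each other, preserve each $W_H$, and satisfy $\rho(\gamma)N(\bar v)\rho(\gamma)^{-1}=N(\overline{\gamma v})$.
\end{itemize}
Only forms $H$ with finite $\Gamma$-orbit can occur. Morphisms are the graded linear maps commuting with $\rho$ and $N$. In a tensor product the degrees add, and $N$ acts as $N\otimes1+1\otimes N$.

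Let $M(W)$ be the space of meromorphic maps $f=(f_H)$ from $V$ to $W$ such that
\begin{equation}\label{eq:standard}
f_H(z+\lambda)=a_H(\lambda,z)\exp(N(\bar\lambda))f_H(z)
\end{equation}
for all $\lambda$ in some lattice. It is a $\Gamma$-module under $\Phi_\gamma f(z)=\rho(\gamma)f(\gamma^{-1}z)$. A module isomorphic to some $M(W)$ is called \emph{standard}. If we put
\begin{equation}\label{eq:U}
U(z)=\bigoplus_H\theta_H(z)^{-1}\exp\bigl(-N(\zeta(z))\bigr)\big|_{W_H},\qquad T_\gamma=\rho(\gamma)^{-1},
\end{equation}
then $M(W)=U^{-1}(K\otimes W)$, and in the basis formed by the columns of $U^{-1}$
\begin{equation}\label{eq:A}
A_\gamma(z)=U(\gamma^{-1}z)\,T_\gamma\,U(z)^{-1}.
\end{equation}

\subsubsection{The Main Theorem}

\begin{thm}[Structure Theorem]\label{thm:main}
Let $\Gamma$ be an infinite, finitely generated, commutative group of isogenies of a complex abelian variety. The following are equivalent.

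(i) $\Gamma$ is independent.

(ii) Every $\Gamma$-module over $K$ is standard, so is given in a suitable basis by \eqref{eq:U} and \eqref{eq:A}.

(iii) $W\mapsto M(W)$ is an equivalence of tensor categories between linear data and $\Gamma$-modules over $K$.
\end{thm}

Finite groups are excluded because all their modules are trivial, by Hilbert's Theorem 90. In dimension one we obtain the following.

\begin{cor}\label{cor:elliptic}
Let $p,q$ be multiplicatively independent isogenies of an elliptic curve, and $\Gamma=\langle p,q\rangle$.

(i) Unless $|p|=|q|=1$, every $\Gamma$-module is of the form $M(W)$ with $W=W_0$. In particular, Theorem \ref{thm:dS} holds for all multiplicatively independent integers $p,q\ge2$.

(ii) If $|p|=|q|=1$, every $\Gamma$-module is a direct sum of modules $\Theta_H\otimes M(W)$ with $W=W_0$.

(iii) In both cases every simple $\Gamma$-module has rank one.
\end{cor}

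Corollary \ref{cor:G} extends the theorem from $GL_r$ to all linear algebraic groups. We do not treat translations, non-commutative groups or positive characteristic.

\subsection{Contents of the paper}

\subsubsection{The Periodicity Theorem}

The plan of attaching a vector bundle to a difference module by means of a periodicity theorem is de Shalit's. He solves the equations formally at $0$, and continues the solution to $\C$ using the expansion $z\mapsto pz$. In examples (a)--(c) this is not possible. After some preliminaries in section \ref{sec:indep}, we work instead with the prime divisors of $K$ and the action of the finite ad\`eles on them. In section \ref{sec:period} we show that every module is the generic fibre of a unique invariant reflexive sheaf, and that this sheaf is functorial. A functorial construction was asked for in \cite{dS2}.

Independence is the ``no rank one factor'' condition of smooth dynamics, and our comparison of forward and backward limits is modelled on the higher rank trick of Katok and Spatzier \cite{Ka-Sp}. Actions on sets of prime divisors were used to regularize birational group actions by Cantat and Cornulier \cite{Ca-Co}.

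\subsubsection{Vector bundles on abelian varieties}

For $n>1$ there is no classification of sheaves to replace Atiyah's. In section \ref{sec:bundles} we find a flat K\"ahler metric for which the simple pieces of our sheaf are stable, and use their Hermitian--Einstein connections to prove that they have rank one. Voisin \cite{Vo} and Verbitsky \cite{Ve} used these connections in a similar way on generic tori, where the Chern classes vanish for lack of Hodge classes. Here $\Gamma$ may fix non-zero Hodge classes, and invariance only makes the curvature block diagonal. An integrality argument then removes the blocks one by one.

\subsubsection{Extensions, and an application}

In section \ref{sec:proof} we show that rank one modules with different Chern classes have no non-trivial extensions. The tool is a commutator of translations, as in Mumford's theta groups and in the cycles of Damjanovi\'c and Katok \cite{Da-Ka}. Theorem \ref{thm:main} follows. Section \ref{sec:LvdP} determines the formal series that satisfy a difference equation for each generator of $\Gamma$.

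\section{Independent groups of isogenies}\label{sec:indep}

From now on, except in \S\ref{subsec:necessity}, $\Gamma$ is independent. A subset of $V$, or a divisor on $V$, is \emph{periodic} if it is invariant under some lattice.

A basis $e_1,\dots,e_n$ of $V$ is \emph{adapted} if each $e_j$ lies in some $V_{\chi_j}$. We then write $\ell_j=\log|\chi_j|\in\Hom(\Gamma,\R)$. We identify $H^4(X_\Lambda,\Z)$ with the alternating real $4$-forms on $V$ that are integral on $\Lambda$, and extend such forms to $V\otimes_\R\C=V\oplus\overline V$. Comparing generalized eigenvalues, we see that a $\Gamma$-invariant $4$-form $\Delta$ satisfies
\begin{equation}\label{eq:weights}
\Delta(e_j,\bar e_j,e_k,\bar e_k)=0\qquad\text{unless }\ell_j+\ell_k=0.
\end{equation}

\subsection{A density lemma}

For $\ell\in\Hom(\Gamma,\R)$, possibly $0$, let
\[
V^\ell=\bigoplus_{\log|\chi|\notin\R\ell}V_\chi .
\]

\begin{lem}\label{lem:dense}
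(i) Let $Q\ne0$ be a quotient of the $\Q[\Gamma]$-module $V_\Q$ such that $V^\ell$ maps to $0$ in $Q\otimes\R$. Then some element of $\Gamma$ has an eigenvalue on $Q$ that is not an algebraic integer.

(ii) If $\Sigma\subset V$ is a $\Gamma$-stable subgroup containing a lattice, then $\Sigma+V^\ell$ is dense in $V$.
\end{lem}

\begin{proof}
(i) Suppose not, and let $\psi$ be an eigencharacter of $\Gamma$ on $Q\otimes\C$. Its values are units of a number field. Every Galois conjugate $\psi'$ of $\psi$ also occurs in $Q\otimes\C$, so $\log|\psi'|\in\R\ell$. Dirichlet's logarithmic map therefore sends $\psi(\Gamma)$ into a line. On units this map has finite kernel and discrete image, so $\psi(\Gamma)$ has rank at most $1$. But $\psi$ or $\bar\psi$ is a multiplier, a contradiction.

(ii) The quotient of $V$ by the closure of $\Sigma+V^\ell$ is a compact real torus on which $\Gamma$ acts by automorphisms. Its first rational homology is a quotient of $V_\Q$ on which all eigenvalues are algebraic integers. By (i) it is $0$.
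\end{proof}

\subsection{Invariant subvarieties}

Recall that the class in $\NS$ of a non-zero effective periodic divisor is non-zero and positive semidefinite.

\begin{lem}\label{lem:divisor}
Let $D\ne0$ be an effective periodic divisor of class $H$. A group of isogenies that carry $D$ to translates of $D$ acts on $V/\ker H$ through a finite group.
\end{lem}

\begin{proof}
The group preserves $H$ and $\Sigma=\{t\in V_\Q: D+t=D\}$. Since $D$ descends to $X_\Lambda$ for every lattice $\Lambda\subset\Sigma$, the form $\im H$ is integral on $\Sigma$. It is non-degenerate on $V/\ker H$, so the image of $\Sigma$ there is a lattice. Thus the group preserves a lattice and a positive definite form on $V/\ker H$.
\end{proof}

\begin{lem}\label{lem:codim}
A periodic, $\Gamma$-stable, closed analytic subset $Z\subsetneq V$ has no component of codimension $1$ or $2$.
\end{lem}

\begin{proof}
We may assume that $Z$ is non-empty and of pure codimension. In codimension $1$, Lemma \ref{lem:divisor} would give a multiplier of finite order.

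Suppose the codimension is $2$. Declare an adapted basis orthonormal. At a smooth point $x\in Z$ let $\xi_x\in\bigwedge^2V^*$ be the exterior product of an orthonormal basis of the conormal space. The class of $Z/\Lambda$ in $H^4(X_\Lambda,\Z)$ is a $\Gamma$-invariant $4$-form. It is the mean value of the current of integration, hence a non-zero multiple of $\int_{Z/\Lambda}\xi_x\wedge\bar\xi_x\,d\mathrm{vol}(x)$. By \eqref{eq:weights}, $\xi_x(e_j,e_k)=0$ for all $x$ unless $\ell_j+\ell_k=0$.

Let $Z_1$ be an irreducible component of $Z$. Choose $j,k$ such that $\xi_x(e_j,e_k)\neq0$ on a dense open subset of $Z_1$. Then $\ell_k=-\ell_j$, and $e_j,e_k$ give a basis of the normal space at these points. If $\ell_m\notin\R\ell_j$ then $\xi_x(e_m,e_j)=\xi_x(e_m,e_k)=0$, so $e_m$ is tangent to $Z_1$. Hence $Z_1+V^{\ell_j}=Z_1$. The group $\Sigma$ of periods of $Z$ is $\Gamma$-stable, and $Z\supset Z_1+V^{\ell_j}+\Sigma$. Lemma \ref{lem:dense}(ii) gives $Z=V$, a contradiction.
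\end{proof}

\subsection{The finite places}\label{subsec:blocks}

Let $V_f=V_\Q\otimes\mathbb A_f$, where $\mathbb A_f$ is the ring of finite ad\`eles of $\Q$. The closure $\hL$ of a lattice is a compact open subgroup, and $V_f/\hL=V_\Q/\Lambda$.

Let $S_0$ be the finite set of primes $l$ for which $\Gamma$ does not stabilize $\Lambda_0\otimes\Z_l$. For $l\in S_0$ decompose $V_\Q\otimes\Q_l$ into its primary components as a $\Q_l[\Gamma]$-module. On such a component $J$ the eigencharacters are conjugate over $\Q_l$, so their valuations define a single homomorphism $\nu_J:\Gamma\to\Q$. We call these components \emph{blocks}. We count $J=\prod'_{l\notin S_0}V_\Q\otimes\Q_l$ as one more block, with $\nu_J=0$. Then $V_f$ is the product of its finitely many blocks, and:
\begin{itemize}
\item[(B1)] If $\nu_J(\gamma)=0$, then $J$ has arbitrarily small compact open subgroups $J^0$ with $\gamma J^0=J^0$.
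\item[(B2)] If $\nu_J(\gamma)<0$, then $\gamma^{-m}x\to0$ for every $x\in J$.
\item[(B3)] For every multiplier $\chi$, the group $\chi(\ker\nu_J)$ has positive rank.
\end{itemize}
The last assertion holds because $\Gamma/\ker\nu_J$ has rank at most $1$.

\section{A periodicity theorem}\label{sec:period}

\subsection{Prime divisors and models}

Let $\cP$ be the set of systems $v=(D_\Lambda)_\Lambda$ of prime divisors $D_\Lambda\subset X_\Lambda$ that are compatible under the coverings $X_{\Lambda'}\to X_\Lambda$. These coverings are unramified, so each $v$ defines a discrete valuation ring $\cO_v\subset K$.

The group $V_f$ acts on each $X_\Lambda$ by translations, hence on $\cP$ and on $K$. For $t\in V_\Q$ we have $tf(z)=f(z-t)$, and $\hL=\mathrm{Gal}(K/K_\Lambda)$. The $\hL$-orbits in $\cP$ are the prime divisors of $X_\Lambda$. Finite unions of such orbits, for varying $\Lambda$, are therefore the same thing as reduced periodic divisors on $V$. A subset of $\cP$ is \emph{bounded} if it lies in such a finite union. We write $v_m\to\infty$ if every bounded set contains $v_m$ for only finitely many $m$.

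Let $M$ be a $\Gamma$-module. Choose a basis, and let $\Psi_t$ be the coordinatewise action of $t\in V_f$ on $M=K^r$. Then
\begin{equation}\label{eq:conj}
\Phi_\gamma\Psi_t\Phi_\gamma^{-1}=A_\gamma^{-1}\Psi_{\gamma t}A_\gamma ,
\end{equation}
which is $\Psi_{\gamma t}$ if $\gamma t$ fixes $A_\gamma$.

\begin{defn}
A \emph{model} of $M$ is a family $\cE=(\cE_v)_{v\in\cP}$ of $\cO_v$-lattices $\cE_v\subset M$ such that
\begin{itemize}
\item[(Fin)] $\cE_v=\cO_v^r$ outside a bounded set;
\item[(Per)] there is a lattice $\Lambda$ with $\Psi_t\cE_v=\cE_{tv}$ for all $t\in\hL$ and all $v$.
\end{itemize}
It is \emph{invariant} if $\Phi_\gamma\cE_v=\cE_{\gamma v}$ for all $\gamma$ and $v$.
\end{defn}

The two conditions do not depend on the basis. By \eqref{eq:conj}, $\Gamma$ acts on models through $(\gamma\cE)_{\gamma v}=\Phi_\gamma\cE_v$. The set on which two models differ is a reduced periodic divisor.

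A reflexive sheaf on $X_\Lambda$ with generic fibre $K_\Lambda^r$ amounts to a choice of its stalks at the prime divisors, almost all of them standard. It therefore defines a model. Every model arises in this way for all small $\Lambda$. Indeed, it suffices to shrink the lattice in (Per) until $\cE_v$ has a basis in $K_\Lambda^r$ for representatives $v$ of the finitely many exceptional orbits. We call the resulting sheaf ``$\cE$ at level $\Lambda$''. These sheaves are compatible with pull-back. Linear maps respecting two models are the same as morphisms of the sheaves at a small enough level.

\begin{thm}[Periodicity Theorem]\label{thm:period}
Every $\Gamma$-module has a unique invariant model, and morphisms of $\Gamma$-modules respect these models.
\end{thm}

If $\phi:M\to M'$ is a morphism and $\cE,\cE'$ are invariant models, the set of $v$ with $\phi\cE_v\not\subset\cE'_v$ is a $\Gamma$-stable periodic divisor. It is empty by Lemma \ref{lem:codim}. This proves functoriality and, with $\phi=1$, uniqueness. In particular, the model induced by $\cE$ on a submodule or a quotient of $M$ is its invariant model. The rest of this section proves existence.

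\subsection{Packets}

We call the $V_f$-orbits in $\cP$ \emph{packets}. They are permuted by $\Gamma$, and a bounded set meets only finitely many of them.

\begin{lem}\label{lem:packets}
Let $c$ be a packet, $\Gamma_c$ its stabilizer, and $d$ the rank of $\Gamma/\Gamma_c$. Suppose that $d\le1$. Then there are a field $L$, equal to $\Q$ or imaginary quadratic, and a quotient $Q\ne0$ of $V_\Q$ that is an $L$-vector space, such that:

(i) $\Gamma_c$ acts on $Q$ through a character $\chi:\Gamma_c\to L^\times$ whose image has rank at least $2-d$;

(ii) $c$ is identified with $Y=Q\otimes_\Q\mathbb A_f$, compatibly with $V_f$ and $\Gamma_c$.
\end{lem}

\begin{proof}
Since $d\le 1$, every multiplier maps $\Gamma_c$ onto a group of rank at least $2-d\ge1$. Let $v=(D_\Lambda)\in c$.

Suppose that $D_\Lambda$ is not a translate of an abelian subvariety. Let $\widetilde D$ be a resolution of $D_\Lambda$. Its Albanese variety surjects onto $X_\Lambda$, so the image $\Lambda_1$ of $\pi_1(\widetilde D)$ has finite index in $\Lambda$. The preimage of $D_\Lambda$ in $X_{\Lambda'}$ has $[\Lambda:\Lambda_1+\Lambda']$ components, a bounded number. After shrinking $\Lambda$ we may therefore assume that $v$ is the only element of $\cP$ above $D_\Lambda$. Then $\{v\}$ is a periodic divisor, and $c$ consists of its translates by $V_\Q$. By Lemma \ref{lem:divisor} some multiplier has finite order on $\Gamma_c$, a contradiction.

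Hence $D_\Lambda$ is the image of $x+V'$, where $V'$ is the tangent space of an abelian subvariety of codimension $1$. Let $Q=V_\Q/(V'\cap V_\Q)$, and let $L$ be the endomorphism algebra of the quotient elliptic curve. The space $V'$ and the class of $x$ in the $L$-vector space $V/(V'+V_\Q)$ depend only on $c$. So $\Gamma_c$ acts on $V/V'$ through a character $\chi:\Gamma_c\to L^\times$, and fixes the class of $x$. As $\chi$ is the restriction of a multiplier, (i) holds and the class of $x$ is $0$. Thus $c$ is the set of compatible systems of torsion translates of the abelian subvariety, which is $Y$.
\end{proof}

In the situation of the lemma we write $Y=\prod'_\fp Y_\fp$, where $\fp$ runs over the primes of $L$. The bounded subsets of $Y$ are the relatively compact ones. Let $S$ be the finite set of $\fp$ with $\ord_\fp\circ\chi\ne0$. Since $L$ has finitely many units,
\begin{equation}\label{eq:span}
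\text{the homomorphisms }\ord_\fp\circ\chi,\ \fp\in S,\text{ span a space of dimension}\ge2-d.
\end{equation}

\subsection{Limits of models}

Start with any model $\cE$. For $\gamma\in\Gamma$ the set
\[
B_\gamma=\{v:\Phi_\gamma\cE_v\ne\cE_{\gamma v}\}
\]
is bounded. If $\gamma^mv\to\infty$, then $\Phi_\gamma^{-m}\cE_{\gamma^mv}$ is therefore independent of $m$ for large $m$. We denote this eventual value by $\cE^\gamma_v$. It has the following properties.
\begin{itemize}
\item[(L1)] $\Phi_\delta\cE_v^\gamma=\cE^\gamma_{\delta v}$ for all $\delta\in\Gamma$.
\item[(L2)] If $\gamma^mv\notin B_\gamma$ for all $m\ge0$, then $\cE_v^\gamma=\cE_v$.
\item[(L3)] If $\gamma^a\delta^bv\to\infty$ as $a+b\to\infty$ with $a,b\ge0$, then $\cE^\gamma_v=\cE^\delta_v$.
\end{itemize}
Property (L1) holds because $\Gamma$ is commutative and $\gamma^mv\notin B_\delta$ for large $m$, and (L2) is clear. For (L3), note that $\Phi_\gamma^{-a}\Phi_\delta^{-b}\cE_{\gamma^a\delta^bv}$ is constant along the path $(m,0)\to(m,m)\to(0,m)$ when $m$ is large.

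Let $\Omega=\Gamma c$ be the union of the $\Gamma$-translates of a packet $c$. As $\Gamma$ is finitely generated, $\cE$ is already invariant on all but finitely many such sets. So it is enough to construct, on a given $\Omega$, an invariant family that satisfies (Fin) and (Per).

\subsection{Packets with an infinite orbit}

Suppose that $d\ge1$, and choose $\gamma$ of infinite order modulo $\Gamma_c$. The families $\cE^\gamma$ and $\cE^{\gamma^{-1}}$ are defined and invariant on $\Omega$. On any one packet they coincide with the models $\gamma^{-m}\cE$ and $\gamma^m\cE$, for large $m$.

We claim that $\cE^\gamma=\cE^{\gamma^{-1}}$. If $d\ge2$, choose $\delta$ independent of $\gamma$ modulo $\Gamma_c$. By (L3) both families equal $\cE^\delta$. If $d=1$, Lemma \ref{lem:packets} applies. The subset of $c=Y$ on which the two families differ is compact, open and $\Gamma_c$-stable. By \eqref{eq:span} there is a prime $\fp\in S$, and a compact $\Gamma_c$-stable set must lie in $\{y_\fp=0\}$. This set has empty interior, which proves the claim.

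Suppose that $\cE^\gamma\ne\cE$ on a packet $c'\subset\Omega$. By the claim and (L2), there are $a,b\ge0$ such that $\gamma^ac'$ meets $B_\gamma$ and $\gamma^{-b}c'$ meets $B_{\gamma^{-1}}$. There are finitely many possibilities for this pair of packets, and the pair determines $a+b$. Hence there are finitely many such $c'$. On each of them $\cE^\gamma$ coincides with a model, so $\cE^\gamma$ satisfies (Fin) and (Per).

\subsection{Packets with a finite orbit}

Suppose that $d=0$. A $\Gamma_c$-invariant family on $c$ can be transported to the finitely many other packets of $\Omega$. We may therefore assume that $\Gamma=\Gamma_c$ and $\Omega=Y$. Put
\[
Y^*=\{y: y_\fp\ne0\text{ for all }\fp\in S\},\qquad \Gamma_\fp=\{\gamma:\ord_\fp\chi(\gamma)<0\}\quad(\fp\in S).
\]
The set $Y^*$ is open, dense and $\Gamma$-stable.

\emph{Step 1: an invariant family on $Y^*$.} For $\gamma\in\Gamma_\fp$ the family $\cE^\gamma$ is defined on $Y^*$, and by (L3) it does not depend on $\gamma\in\Gamma_\fp$. Two sets $\Gamma_\fp$ and $\Gamma_{\fp'}$ meet unless the homomorphisms defining them are negatively proportional. In that case, by \eqref{eq:span}, both meet a third one. We thus obtain a single invariant family $\cE^*$ on $Y^*$, equal to $\cE^\gamma$ for every $\gamma\in\bigcup_\fp\Gamma_\fp$.

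\emph{Step 2: finiteness.} Choose $\gamma_\fp\in\Gamma_\fp$ for each $\fp\in S$. Choose a compact open $\cO_L$-submodule $C=\prod_\fq C_\fq$ of $Y$ containing all the $B_{\gamma_\fp}\cap Y$. Let $y\in Y^*\setminus C$, say $y_\fq\notin C_\fq$. Take $\gamma=\gamma_\fq$ if $\fq\in S$, and any $\gamma_\fp$ otherwise. Then $\ord_\fq\chi(\gamma)\le0$, so $\gamma^my\notin C$ for all $m\ge0$. By (L2), $\cE^*_y=\cE_y$.

\emph{Step 3: periodicity.} Let $J$ be a block of $V_f$. By (B3) there is a $\gamma\in\ker\nu_J$ such that $\chi(\gamma)$ has infinite order. Inverting $\gamma$ if necessary, we have $\gamma\in\bigcup_\fp\Gamma_\fp$. By (B1), choose a compact open $J^0=\gamma J^0\subset J$ that fixes $A_\gamma$, preserves $\cE$ and maps into $C$. For $t\in J^0$ and $m\ge0$, \eqref{eq:conj} gives
\[
\Psi_t\Phi_\gamma^{-m}\cE_{\gamma^my}=\Phi_\gamma^{-m}\Psi_{\gamma^mt}\cE_{\gamma^my}=\Phi_\gamma^{-m}\cE_{\gamma^m(y+t)}.
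\]
Taking $m$ large, we get
\begin{equation}\label{eq:per}
\Psi_t\cE^*_y=\cE^*_{y+t}\qquad\text{whenever }y,\ y+t\in Y^*.
\end{equation}
The same then holds for every $t$ in the open subgroup $V_f^0=\prod_JJ^0$. Indeed, for each $\fp\in S$ only one block has a non-zero image in $Y_\fp$, because $\Q_l[\Gamma]$ acts on $Y_\fp$ through a field when $\fp\mid l$. So we remain in $Y^*$ if we add the components of $t$ one at a time.

\emph{Step 4: extension to $Y$.} For $y\in Y$ choose $t\in V_f^0$ with $y+t\in Y^*$, and put $\cE^*_y=\Psi_t^{-1}\cE^*_{y+t}$. By \eqref{eq:per} this is well defined and satisfies (Per). By Step 2 it agrees with $\cE$ outside $C$, so it satisfies (Fin). For $\gamma\in\Gamma$, the set on which $\gamma\cE^*$ and $\cE^*$ differ is open by (Per), and is disjoint from $Y^*$. Hence it is empty. This completes the proof of Theorem \ref{thm:period}.\qed

\section{Vector bundles on abelian varieties}\label{sec:bundles}

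\subsection{Unipotent bundles}

Let $W$ be a finite dimensional vector space, and $N:\overline V\to\End(W)$ a linear map with commuting nilpotent values. View $N$ as a constant $(0,1)$-form. Let $\cU(W,N)$ be the smooth bundle $X_\Lambda\times W$ with the holomorphic structure $\bar\partial+N$. Multiplication by $\exp N(\bar z)$ identifies its holomorphic sections with the holomorphic solutions of $f(z+\lambda)=\exp(N(\bar\lambda))f(z)$. The next lemma goes back to Matsushima \cite{Ma} and Morimoto \cite{Mo}.

\begin{lem}\label{lem:unipotent}
Every iterated extension of trivial line bundles on $X_\Lambda$ is isomorphic to some $\cU(W,N)$. The morphisms $\cU(W,N)\to\cU(W',N')$ are the constant linear maps intertwining $N$ and $N'$.
\end{lem}

\begin{proof}
The constant forms make up a subcomplex of the Dolbeault complex of $\cU(W,N)$. This subcomplex computes the cohomology. For the trivial line bundle this is classical, and the general case follows by the five lemma along an $N$-stable flag. In degree $0$, applied to $\Hom(W,W')$, this gives the second assertion. In degree $1$ it shows that an extension of $\cO$ by $\cU(W,N)$ is defined by a constant closed form, so is of the form $\cU(W\oplus\C,N')$.
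\end{proof}

\subsection{Stability}

In the rest of this section $M$ is a $\Gamma$-module of rank $r$ that is \emph{simple over every subgroup of finite index} of $\Gamma$. Let $\cE$ be its invariant model, defined at level $\Lambda$. We use slope stability for K\"ahler forms, as in \cite[Ch.~V]{Ko}.

\begin{prop}\label{prop:stable}
There is an adapted basis of $V$, with coordinates $z_j$, such that $\cE$ is stable with respect to $\omega=\frac i2\sum dz_j\wedge d\bar z_j$ at every level $\Lambda'\subset\Lambda$.
\end{prop}

\begin{proof}
A $K$-subspace $P\subset M$ has the model $(\cE_v\cap P)$, which is a saturated subsheaf of $\cE$ at a small level. Let $c_1(P)\in\NS$ be its Chern class, and put
\[
h(P)=c_1(P)-\frac{\dim P}{r}\,c_1(M).
\]
We use three facts.

(a) $h(\Phi_\gamma P)=\gamma h(P)$, and $h(\Psi_tP)=h(P)$ for $t\in\hL$.

(b) $h(P+P')+h(P\cap P')-h(P)-h(P')$ is the class of an effective divisor. Its multiplicity at $v$ is the length of $(\cE_v\cap(P+P'))/(\cE_v\cap P+\cE_v\cap P')$.

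(c) There is a Hermitian form $H_1$ such that $h(P)\le H_1$ for all $P$.

To see (c), embed $\cE$ in $\cL^{\oplus r}$ with $\cL$ ample. A subsheaf of rank $k$, at any level, projects injectively into some $\cL^{\oplus k}$, so its class is at most $kc_1(\cL)$.

\emph{Step 1: choice of the metric.} Take an adapted basis $(b_j)$ and a finite generating set $\Xi=\Xi^{-1}$ of $\Gamma$ containing $1$. For a Hermitian form $h$ put
\[
\tau_m(h)=\sum_{\gamma\in\Xi}\sum_j(\gamma^mh)(b_j,b_j).
\]
This is a sum of values $h(x,x)$ over a spanning set of vectors $x$, each lying in some $V_\chi$. Diagonalizing $\sum x\otimes\bar x$ on each $V_\chi$, we can write $\tau_m(h)=\sum_jh(e_j,e_j)$ for an adapted basis $(e_j)$ depending on $m$. We claim that for large $m$:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if $P$ is defined over $K_\Lambda$ and $\tau_m(h(P))\ge0$,}\\
\text{then $\tau_m(\gamma h(P))=\tau_m(h(P))$ for all $\gamma\in\Gamma$.}
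\end{gathered}
\end{equation}

By (a) and (c), the inequality $\tau_m(h(P))\geq 0$ confines all the $\gamma^mh(P)$, $\gamma\in\Xi$, to a compact set that is independent of $m$ and $P$. As $1\in\Xi$ and $rh(P)$ lies in the N\'eron--Severi group of $X_\Lambda$, there are finitely many candidates $h$ for $h(P)$. On Hermitian forms on $V_\chi$, an element $\gamma$ acts as $|\chi(\gamma)|^{-2}$ times a unipotent operator. So if some restriction $h|_{V_\chi}$ is not $\Gamma$-invariant, then $\gamma^mh$ tends to infinity for some $\gamma\in\Xi$, and $h$ is excluded for large $m$. Since $\tau_m(h)$ depends only on these restrictions, the claim follows.

Fix such an $m$ and the corresponding basis, and put $\deg P=\tau_m(h(P))$. Up to a positive factor depending only on the level, $\deg P/\dim P$ is the $\omega$-slope of $\cE\cap P$ minus that of $\cE$.

\emph{Step 2: semistability.} By uniqueness and Galois descent, the maximal destabilizing subsheaf of $\cE$ is compatible with change of level. It corresponds to a subspace $P_1\neq0$ defined over $K_\Lambda$, with $\deg P_1\ge0$. By \eqref{eq:claim}, $\Phi_\gamma P_1$ has the same degree and dimension as $P_1$, so equals $P_1$. Hence $P_1=M$, and $\deg P\le0$ for all $P$.

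\emph{Step 3: polystability.} By (b), the subspaces of degree $0$ are closed under sums and intersections, and the model of a direct sum of such subspaces is the direct sum of their models. Call $P$ \emph{minimal} if it has the least dimension among the non-zero subspaces of degree $0$. Its model is then stable at every level at which it is defined. Any sum of minimal subspaces is the direct sum of some of them.

Let $P$ be minimal. The space $P'=\sum_{t\in\hL}\Psi_tP$ is defined over $K_\Lambda$ and has degree $0$, and $h(P')$ is a positive multiple of $h(P)$. By \eqref{eq:claim}, $\deg\Phi_\gamma P=0$. So $\Gamma$ permutes the minimal subspaces, and their sum is $M$.

\emph{Step 4: stability.} A non-zero map between stable reflexive sheaves of the same slope is an isomorphism. By Step 3, the algebra of $K$-linear endomorphisms of $M$ respecting $\cE$ is therefore a finite product of matrix algebras over $\C$. The group $\Gamma$ acts on it by conjugation. By Borel's fixed point theorem, a subgroup of finite index fixes a minimal right ideal $\mathfrak a$. Then $\mathfrak aM$ is a non-zero submodule for this subgroup, so $\mathfrak aM=M$. As $\mathfrak a$ is generated by a primitive idempotent, $1$ is primitive. Hence $M$ itself is minimal.
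\end{proof}

\subsection{Curvature}

Let $X^\circ\subset X_\Lambda$ be the complement of an analytic set of codimension at least $3$. Then $\pi_1(X^\circ)=\Lambda$ and $H^4(X^\circ,\Z)=H^4(X_\Lambda,\Z)$. For a complex vector bundle $\cB$ on $X^\circ$ we may thus regard $\Delta_\cB=2c_2(\cB)-c_1(\cB)^2$ as a $4$-form on $V$ that is integral on $\Lambda$. It is unchanged by pull-back to a smaller level.

\begin{lem}\label{lem:CW}
Suppose that $\cB$ has a unitary connection with square integrable curvature $R=\sum R_{jk}\,dz_j\wedge d\bar z_k$. Then, for the Haar measure of mass $1$,
\begin{equation}\label{eq:CW}
\Delta_\cB(e_j,\bar e_j,e_k,\bar e_k)=\frac1{2\pi^2}\int_{X^\circ}\tr\bigl(R_{jj}R_{kk}-R_{jk}R_{jk}^*\bigr).
\end{equation}
\end{lem}

\begin{proof}
Four independent vectors of $\Lambda$ define a real $4$-torus in $X_\Lambda$. Almost all of its translates lie in $X^\circ$, whose complement has real codimension at least $6$. On each such translate the Chern--Weil integral of $\tr(R\wedge R)/4\pi^2$ is the value of $\Delta_\cB$ on the four vectors. By Fubini's theorem, $\Delta_\cB$ is the mean value of $\tr(R\wedge R)/4\pi^2$. Expanding this and using $R_{kj}=R_{jk}^*$ gives \eqref{eq:CW}.
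\end{proof}

We shall use the theorem of Bando and Siu \cite{Ba-Si}: \emph{a stable reflexive sheaf on a compact K\"ahler manifold carries, on its locally free locus, a Hermitian--Einstein metric with square integrable curvature, and this metric is unique up to a constant factor.} For a flat K\"ahler metric the Hermitian--Einstein equation, written in a holomorphic frame, is an analytic elliptic system. Its smooth solutions are therefore real analytic \cite{Mor}.

\begin{thm}\label{thm:rankone}
A $\Gamma$-module that is simple over every subgroup of finite index has rank one.
\end{thm}

\begin{proof}
Choose the basis as in Proposition \ref{prop:stable}. The reflexive sheaf $\cE$ is locally free on an open set $X^\circ$ as above. Give it its Hermitian--Einstein metric. Let $\cA$ be the bundle of trace-free endomorphisms, $\nabla$ its connection, and $F=\sum F_{jk}\,dz_j\wedge d\bar z_k$ the trace-free part of the curvature of $\cE$. Then $\sum_jF_{jj}=0$, and $\cA$ has curvature $\ad F$.

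\emph{Step 1: $\cA$ has no non-zero flat parallel subbundle.} As $\pi_1(X^\circ)=\Lambda$ is commutative, such a subbundle would contain a flat unitary line bundle $\cL$, and $\cL$ extends to $X_\Lambda$. We would get a non-zero map $\cE\otimes\cL\to\cE$ on $X^\circ$. It extends to $X_\Lambda$ by reflexivity, and is an isomorphism by stability. Taking determinants, we see that $\cL$ is torsion. At a level where $\cL$ is trivial, the stable sheaf $\cE$ would then have a non-zero trace-free endomorphism, which is impossible.

\emph{Step 2: $F$ is block diagonal.} Fix $\ell\in\{\ell_1,\dots,\ell_n\}$ and let $I=\{j:\ell_j\in\R\ell\}$. If $j\in I$ and $k\notin I$ then $\ell_j+\ell_k\ne0$. The form $\Delta_\cA$ is $\Gamma$-invariant, because $\cE$ is. Put $F_I=\sum_{j\in I}F_{jj}=-\sum_{k\notin I}F_{kk}$, a Hermitian endomorphism. Sum \eqref{eq:CW} over $j\in I$ and $k\notin I$. Using \eqref{eq:weights} and $\tr(\ad x\ad y)=2r\tr(xy)$, we obtain
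\[
\int_{X^\circ}\Bigl(|F_I|^2+\sum_{j\in I,\,k\notin I}|F_{jk}|^2\Bigr)=0.
\]
Hence
\begin{equation}\label{eq:block}
F_{jk}=F_{kj}=0\qquad(j\in I,\ k\notin I).
\end{equation}

\emph{Step 3: a parallel subbundle.} Call $e_j$ and $\bar e_j$ \emph{inner} if $j\in I$, and \emph{outer} otherwise. Let $\mathcal S$ be the $\C$-span of the sections
\[
\nabla_{a_1}\cdots\nabla_{a_m}F_{jk}\qquad(j,k\in I,\ m\ge0,\ a_1,\dots,a_m\text{ inner}).
\]
Let $w$ be outer. The Bianchi identities $\nabla_{e_s}F_{jk}=\nabla_{e_j}F_{sk}$ and $\nabla_{\bar e_s}F_{jk}=\nabla_{\bar e_k}F_{js}$, together with \eqref{eq:block}, give $\nabla_wF_{jk}=0$ for $j,k\in I$. By \eqref{eq:block} again, $\nabla_w$ commutes with the inner derivatives. So $\nabla_w\mathcal S=0$, and $\mathcal S$ is stable under all the $\nabla_{e_j}$ and $\nabla_{\bar e_j}$.

Let $\cB_x\subset\cA_x$ be the space of values of $\mathcal S$ at $x$. Along a line segment starting at $x$, pair a section in $\mathcal S$ with a parallel covector that annihilates $\cB_x$. The result is a real analytic function all of whose derivatives vanish at $x$, so it is $0$. Thus parallel transport along segments preserves the spaces $\cB_x$, and they form a parallel subbundle $\cB\subset\cA$. Its curvature is $R=\ad F|_\cB$. For outer $w$ and any constant vector $a$, the commutator $[\nabla_w,\nabla_a]$ kills $\mathcal S$, so $R(w,\cdot)=0$. Since $\Delta_\cB$ is the mean value of $\tr(R\wedge R)/4\pi^2$, it vanishes whenever one of its arguments lies in $V^\ell$.

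\emph{Step 4: integrality.} Let $\Sigma$ be the group of $t\in V_\Q$ such that $\cE$ is isomorphic to its translate by $t$ at some level. It contains $\Lambda$, and it is $\Gamma$-stable because $\cE$ is invariant. Let $\Lambda\subset\Lambda'\subset\Sigma$ be a lattice. Choose a level $\Lambda''\subset\Lambda$ at which $\cE$ is isomorphic to all its translates by $\Lambda'$. By stability these isomorphisms are unique up to scalars, so they define an action of $\Lambda'/\Lambda''$ on $\cA$ at level $\Lambda''$. By the uniqueness of the metric, this action preserves $\nabla$ and the sections $F_{jk}$. Therefore $\cB$ descends to level $\Lambda'$, and $\Delta_\cB$ is integral on $\Lambda'$.

It follows that $\Delta_\cB$ takes integer values on $\Sigma+V^\ell$. This group is dense by Lemma \ref{lem:dense}(ii), so $\Delta_\cB=0$. Summing \eqref{eq:CW} over all $j,k$ and using $\sum_jR_{jj}=0$, we get $R=0$. By Step 1, $\cB=0$.

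Together with \eqref{eq:block}, this shows that $F_{jk}=0$ whenever $j\in I$. As $\ell$ was arbitrary, $F=0$. Thus $\cA$ is flat, and Step 1 gives $\cA=0$, that is, $r=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For a linear datum $W$, equation \eqref{eq:standard} describes the sections of the bundle
\[
\bigoplus_H\cL_H\otimes\cU(W_H,N).
\]
This bundle is visibly invariant, so it is the invariant model of $M(W)$.

\subsection{Modules of rank one}

\begin{lem}\label{lem:rank1}
A $\Gamma$-module of rank one is isomorphic to $\Theta_H$ with the action $\Phi_\gamma f=\rho(\gamma)\,\gamma f$, where $\rho$ is a character and $H\in\NS$ is $\Gamma$-invariant.
\end{lem}

\begin{proof}
The invariant model is a line bundle. By the Appell--Humbert theorem \cite[\S2.2]{Bi-La}, at a small level it is $\cL_H$ twisted by a character $\Lambda\to\R/\Z$. Invariance shows that $\Gamma$ fixes $H$ and the induced $\Q$-linear map $V_\Q\to\R/\Q$. No multiplier is trivial, so $\sum_\gamma(\gamma-1)V_\Q=V_\Q$ and this map is $0$. The character is therefore torsion, and at a smaller level the model is $\cL_H$. Finally, two semilinear actions on $\Theta_H$ that preserve $\cL_H$ differ by automorphisms of $\cL_H$, which are constants.
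\end{proof}

We call $H$ the \emph{class} of the module. It is the Chern class of the invariant model, hence an invariant of the module.

\subsection{Extensions}

\begin{lem}\label{lem:exact}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $\Gamma$-modules, with invariant models $\cE',\cE,\cE''$. If $\cE'$ is locally free and $M''$ has rank one, then $0\to\cE'\to\cE\to\cE''\to0$ is exact.
\end{lem}

\begin{proof}
The kernel of $\cE\to\cE''$ is $\cE'$, and its image is $\mathcal I\cE''$ for a non-zero ideal sheaf $\mathcal I$. The zero set of $\mathcal I$, lifted to $V$, is periodic and $\Gamma$-stable. By Lemma \ref{lem:codim} it has codimension at least $3$. Hence $\mathcal Ext^1(\mathcal I,\cO)=\mathcal Ext^2(\cO/\mathcal I,\cO)=0$, and $\cE$ is locally isomorphic to $\cE'\oplus\mathcal I$. So $\mathcal I$ is reflexive, and therefore $\mathcal I=\cO$.
\end{proof}

\begin{prop}\label{prop:ext}
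An extension $0\to M'\to M\to M''\to0$ of two rank one $\Gamma$-modules of different classes splits.
\end{prop}

\begin{proof}
After twisting we may assume that $M''=K$ is trivial, and that $M'=\Theta_H$ is as in Lemma \ref{lem:rank1} with $H\ne0$. We have an exact sequence $0\to\cL_H\to\cE\to\cO\to0$, and we must lift $1\in M''$ to a $\Gamma$-invariant vector.

If $H$ has at least two negative eigenvalues, then $H^0(\cL_H)=H^1(\cL_H)=0$ at every level \cite[\S3.4]{Bi-La}. So $1$ lifts to a unique global section of $\cE$, and this section is invariant. Assume from now on that $H$ has at most one negative eigenvalue.

\emph{Step 1: choice of a finite place.} The form induced by $H$ on $V/\ker H$ has no totally isotropic plane. If $\chi,\psi$ were eigencharacters of this space with $\log|\chi|$ and $\log|\psi|$ linearly independent, their eigenvectors would span such a plane, by the invariance of $H$. Hence $V^\ell\subset\ker H$ for some $\ell$.

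Apply Lemma \ref{lem:dense}(i) to $V_\Q/(V_\Q\cap\ker H)$. We obtain a prime $l$, a block $J\subset V_\Q\otimes\Q_l$ that is not in the kernel of $\im H$, and a $\delta\in\Gamma$ with $\nu_J(\delta)<0$. Choose a block $J'$ with $\im H(J,J')\ne0$. Since $H$ is invariant, $\nu_{J'}=-\nu_J$. By (B3), choose $\gamma\in\ker\nu_J$ of infinite order on $V/\ker H$.

Take as a basis of $M$ the vector $\theta_H$ and any lift of $1$. Choose $\Lambda$ such that $\hL$ preserves $\cE$ and fixes $A_\gamma$, and $\theta_H$ satisfies its functional equation for $\Lambda$. By (B1), choose $\gamma$-stable compact open subgroups $J^0\subset J\cap\hL$ and $J'^0\subset J'\cap\hL$. By (B2), after replacing $\delta$ by a power, there are $u_0\in J^0$ and $u_0'\in J'^0$ with
\[
\im H(\delta u_0,u_0')\notin\Z_l .
\]

\emph{Step 2: a commutator.} For $u,u'\in\hL$ let
\[
\kappa(u,u')=[\Phi_\delta\Psi_u\Phi_\delta^{-1},\Psi_{u'}],\qquad\text{where }[x,y]=xyx^{-1}y^{-1}.
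\]
This is a $K$-linear automorphism of $M$ that preserves $M'$ and $\cE$, and is trivial on $M''$. By \eqref{eq:conj} its matrix is
\[
A_\delta^{-1}\cdot(\delta u)(A_\delta)\cdot(\delta u+u')(A_\delta)^{-1}\cdot u'(A_\delta),
\]
so it is a locally constant function of $(u,u')$.

To compute it on $M'$, let $t\in V_\Q$ act on $\Theta_H$ by $g_tf(z)=a_H(t,z-t)f(z-t)$. Direct calculation gives
\[
\Phi_\delta g_t\Phi_\delta^{-1}=g_{\delta t},\qquad[g_s,g_t]=e^{-2\pi i\im H(s,t)},\qquad g_t=\Psi_t\ \text{ for }t\in\Lambda .
\]
Hence $\kappa(u,u')$ acts on $M'$ as $e^{-2\pi i\im H(\delta u,u')}$ for $u,u'\in\Lambda$. By continuity the same is true on $\hL$, where $\im H$ is read in $\mathbb A_f/\widehat\Z=\Q/\Z$. In particular $\kappa_0=\kappa(u_0,u_0')$ acts on $M'$ as a constant $\varepsilon\ne1$.

\emph{Step 3: the splitting.} Let $y\in M$ be the unique lift of $1$ that is fixed by $\kappa_0$. The projector $(\kappa_0-\varepsilon)/(1-\varepsilon)$ preserves $\cE$, so $y$ is a global section of $\cE$. On the compact set $J^0\times J'^0$ the function $\kappa$ takes finitely many values, and by \eqref{eq:conj}
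\[
\Phi_\gamma\kappa(u,u')\Phi_\gamma^{-1}=\kappa(\gamma u,\gamma u').
\]
So some power $\Phi_\gamma^k$, $k\ge1$, commutes with $\kappa_0$, and therefore fixes $y$.

For any $\alpha\in\Gamma$, the difference $\Phi_\alpha y-y$ is then a holomorphic element of $\Theta_H$ fixed by $\Phi_\gamma^k$. If it were non-zero, its divisor would be effective, of class $H$, and $\gamma^k$-stable. By Lemma \ref{lem:divisor}, $\gamma$ would have finite order on $V/\ker H$, contrary to its choice. Thus $y$ is invariant.
\end{proof}

\subsection{Conclusion of the proof}

We prove that (i) implies (iii). The functor $W\mapsto M(W)$ clearly respects tensor products.

\subsubsection{Every module is standard}

Let $M$ be a $\Gamma$-module. Choose a subgroup $\Gamma'$ of finite index over which $M$ has the greatest length. Its composition factors remain simple over every subgroup of finite index of $\Gamma'$, so they have rank one by Theorem \ref{thm:rankone}. Between factors of different classes there are no non-zero morphisms and, by Proposition \ref{prop:ext}, no non-trivial extensions. By induction on the length,
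\[
M=\bigoplus_HM_H,
\]
where $M_H$ is the largest $\Gamma'$-submodule all of whose composition factors have class $H$. For $\gamma\in\Gamma$ the operator $\Phi_\gamma$ commutes with $\Gamma'$ and preserves the invariant model, so $\Phi_\gamma M_H=M_{\gamma H}$.

By Lemmas \ref{lem:rank1} and \ref{lem:exact}, the invariant model of $M_H$ is an iterated extension of copies of $\cL_H$. By Lemma \ref{lem:unipotent} it is $\cL_H\otimes\cU(W_H,N)$ for some pair $(W_H,N)$. This identifies $M$ with the space of solutions of \eqref{eq:standard}, where $W=\bigoplus W_H$.

The substitution $f(z)\mapsto f(\gamma^{-1}z)$ carries $\cL_H\otimes\cU(W_H,N)$ to $\cL_{\gamma H}\otimes\cU(W_H,N\circ\gamma^{-1})$. On $M_H$, the operator $\Phi_\gamma$ is this substitution followed by an isomorphism of the latter bundle with $\cL_{\gamma H}\otimes\cU(W_{\gamma H},N)$. By Lemma \ref{lem:unipotent} the isomorphism is constant. Thus $\Phi_\gamma f(z)=\rho(\gamma)f(\gamma^{-1}z)$, where $\rho(\gamma)W_H=W_{\gamma H}$ and $\rho(\gamma)N(\overline{\gamma^{-1}v})=N(\bar v)\rho(\gamma)$. As $\Phi$ is an action, $\rho$ is a representation. Hence $M\simeq M(W)$.

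\subsubsection{Morphisms}

Let $W$ be a linear datum, and $\Gamma'$ a subgroup of finite index fixing all the $H$ that occur in it. If $W_H\neq0$, the common kernel of $N$ on $W_H$ is non-zero and $\Gamma'$-stable, so it contains an eigenvector of $\Gamma'$. By induction, $W_H$ has a full flag stable under $N$ and $\Gamma'$. So over $\Gamma'$ all the composition factors of $M(W_H)$ have rank one and class $H$.

It follows that a morphism $M(W)\to M(W')$ respects the gradings. By Theorem \ref{thm:period} it respects the models, so by Lemma \ref{lem:unipotent} it is a constant map commuting with $N$. Since it commutes with the $\Phi_\gamma$, it commutes with $\rho$. This proves (iii), and (iii) obviously implies (ii).

\subsection{Independence is necessary}\label{subsec:necessity}

It remains to prove that (ii) implies (i). Suppose that $\chi(\Gamma)$ has rank at most $1$ for some multiplier $\chi$. As $\Gamma$ is infinite, we can write $\Gamma=\Gamma_1\times\langle\delta\rangle$ with $\delta$ of infinite order and $\chi(\Gamma_1)$ finite.

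Let $\mathfrak m$ be the kernel of $\chi:\Q[\Gamma]\to\C$. Then $V/\mathfrak mV$ is the tangent space of a non-zero quotient abelian variety, on which $\Gamma_1$ acts through a finite group. Take a non-zero rational function on this quotient that is regular at $0$ and vanishes there. Let $f\in K$ be the product of its finitely many $\Gamma_1$-transforms. Since $f$ is $\Gamma_1$-invariant, the formulas $A_\delta=f$ and $A_\gamma=1$ for $\gamma\in\Gamma_1$ define a $\Gamma$-module of rank one.

If this module were standard, we would have $f(z)=T\,g(\delta^{-1}z)/g(z)$ with $T\in\C^\times$ and $g\in\mathcal M^\times$. The right hand side has order $0$ at the origin, while $f$ has positive order. This contradiction completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Simple modules, elliptic curves and other structure groups}

\begin{cor}\label{cor:simple}
Every simple $\Gamma$-module is of the form $M(W)$, where $N=0$ and $W$ is induced from a character of the stabilizer $\Gamma_H$ of a class $H$ with finite orbit. Its rank is $[\Gamma:\Gamma_H]$.
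\end{cor}

\begin{proof}
In a simple linear datum the common kernel of $N$ is a non-zero subobject, so $N=0$. An eigenvector of $\Gamma_H$ in a non-zero $W_H$ then generates a subobject of the stated form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
For $n=1$ we have $\gamma H=|\gamma|^{-2}H$. So every class is fixed if $|p|=|q|=1$, and otherwise only $H=0$ has a finite orbit. By Theorem \ref{thm:main} and Corollary \ref{cor:simple}, it only remains to recover the shape of $U$ in Theorem \ref{thm:dS}.

Let $p,q$ be integers, and write $N$ for $N(\bar1)$. We may take for $\zeta$ a linear combination of $z$ and $\zeta(pqz,\Lambda)$. Since $T_\gamma NT_\gamma^{-1}=\gamma^{-1}N$, multiplying $U$ on the right by $\exp(czN)$, $c\in\C$, does not change \eqref{eq:A}. We may therefore drop the term in $z$. Rescaling $N$ and bringing it to Jordan form gives the result.
\end{proof}

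\begin{cor}\label{cor:G}
Let $G$ be a linear algebraic group over $\C$. Every cocycle $A:\Gamma\to G(K)$ is gauge equivalent under $G(K)$ to one of the form \eqref{eq:A}, where $T:\Gamma\to G(\C)$ is a homomorphism and $U\in G(\mathcal M)$ has the form \eqref{eq:U} in every representation of $G$, for suitable generators $\theta_H$.
\end{cor}

\begin{proof}
For a representation $W$ of $G$, the cocycle makes $K\otimes W$ a $\Gamma$-module. By Theorem \ref{thm:main}(iii), this exact tensor functor is isomorphic to the composition of $M(\cdot)$ with an exact tensor functor to linear data. All $\C$-valued fibre functors on the representations of $G$ are isomorphic \cite[\S3]{De-Mi}, so we may assume that the datum attached to $W$ has $W$ as its underlying space.

The classes $H$ that occur lie in a finitely generated free abelian group, on which we choose $H\mapsto\theta_H$ to be multiplicative. Then $T_\gamma$, $U$ and the gauge transformation taking $A$ to \eqref{eq:A} are functorial in $W$ and compatible with tensor products. By \cite[\S2]{De-Mi} they are points of $G$ over $\C$, $\mathcal M$ and $K$ respectively.
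\end{proof}

\section{An abelian analogue of the conjecture of Loxton and van der Poorten}\label{sec:LvdP}

The conjecture of Loxton and van der Poorten, proved in \cite{Ad-Be,Sch-Si}, states that a power series satisfying Mahler equations in two multiplicatively independent bases is rational. For elliptic coefficients and relatively prime integers $p,q$, de Shalit \cite{dS2} showed that the series satisfying both a $p$-difference equation and a $q$-difference equation form the ring $K[z,z^{-1},\zeta]$.

Let $\widehat K\supset\mathcal M$ be the fraction field of the ring of formal power series at $0\in V$. Let $R_0\subset\widehat K$ be the ring of elements whose $\Gamma$-orbit spans a finite dimensional space over $\C$. Let $R$ be the ring generated by $K$, by $R_0$, by the coordinates of $\zeta$, and by the $\theta_H$ for which $H$ has a finite orbit.

\begin{thm}
Let $\Gamma=\langle\gamma_1,\dots,\gamma_k\rangle$ be independent. An element $f\in\widehat K$ satisfies a non-trivial linear homogeneous $\gamma_i$-difference equation over $K$ for every $i$ if and only if $f\in R$.
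\end{thm}

\begin{proof}
The elements that lie in a finite dimensional $\Gamma$-stable $K$-subspace of $\widehat K$ form a ring, and each of them satisfies such equations. This ring contains the generators of $R$; for $\zeta$, note that $\gamma\cdot\zeta(\gamma^{-1}z)-\zeta(z)$ is periodic.

Conversely, suppose that $f$ satisfies the equations. Since $\Gamma$ is commutative, the elements $\gamma_1^{a_1}\cdots\gamma_k^{a_k}f$ with $a_i\ge0$ span a finite dimensional $K$-space. Each $\gamma_i$ is injective on it, hence bijective, so it is a $\Gamma$-module. By Theorem \ref{thm:main} it is the image of an equivariant map $\iota:M(W)\to\widehat K$.

Extend $\iota$ linearly to $\widehat K\otimes_KM(W)=\widehat K\otimes_\C W$, on which $\gamma$ acts as $\gamma\otimes\rho(\gamma)$. Then $\iota(W)$ is a finite dimensional $\Gamma$-stable $\C$-space, so it lies in $R_0$. Finally, $M(W)=U^{-1}(K\otimes W)$ and the entries of $U^{-1}$ lie in $R$. Hence $f\in R$.
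\end{proof}

For $n=1$, an element of infinite order acts on the powers of $z$ with distinct eigenvalues, so $R_0=\C[z,z^{-1}]$. For multiplicatively independent isogenies $p,q$ of an elliptic curve we therefore recover de Shalit's ring $K[z,z^{-1},\zeta]$, unless $|p|=|q|=1$. In that case all the theta functions $\theta_H$ must be adjoined to it.

\end{document}
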